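\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tV}{\widetilde V}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short construction of factorized $A_2$-Leonard pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14cm}
\begin{center}
{\bf Abstract}\\
\end{center}
A short proof is given of the theorem of Cramp\'e and Zaimi that compatible parameter arrays define a factorized $A_2$-Leonard pair. One weight on a triangle makes the four operators self-adjoint, so that no sum of products of polynomials has to be evaluated. The same idea simplifies the hypotheses. The condition imposed to obtain the bilinear form is redundant, and compatibility only has to be tested in degree zero. All the examples of Cramp\'e and Zaimi, including those of ($q$-)Hahn and dual ($q$-)Hahn kind, then follow from one computation, without contiguity relations or limits.
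\end{minipage}
\end{center}

\medskip

\begin{center}
\begin{minipage}{13cm}
\textbf{MSC2020 database:} 33C80; 33C45; 33D45
\end{minipage}
\end{center}

\section{Introduction}

This paper gives a short proof of the theorem by which Cramp\'e and Zaimi build factorized $A_2$-Leonard pairs out of ordinary Leonard pairs \cite[Theorem 4.3]{CZ}.

In a Leonard pair, each of two operators is irreducible tridiagonal in an eigenbasis of the other \cite{Ter01}. These pairs are described by parameter arrays and correspond to the finite families of the ($q$-)Askey scheme \cite{Ter04,Ter06}. Iliev and Terwilliger proposed a version of higher rank, in which the operators are replaced by commutative spaces of operators \cite{IT}. Factorized $A_2$-Leonard pairs form a class of rank~2 whose transition coefficients are products of two univariate polynomials. Higher rank pairs also arise from association schemes \cite{CVZZ,BKZZ}, and a factorized variant on a rectangle is considered in \cite{BC}.

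The theorem states that two families of parameter arrays which satisfy three systems of constraints define a factorized pair, with explicit actions and an explicit change of basis. The only proof known to us is the one in \cite{CZ}. There, the bilinear form is defined on one eigenbasis, and the Gram matrix of the other is a fourfold sum, evaluated by means of the Wilson duality and two orthogonality relations. Irreducibility is treated through a chain of three lemmas. The constraints are solved with contiguity relations, each of which requires an induction on the degree. Relations of this kind were later classified, and identified with Christoffel and Geronimus transforms, in \cite{CMVZ}.

We define both the operators and the form on the intermediate basis of \cite{CZ}, where two operators are diagonal and the other two are tridiagonal. The lowest case of one constraint says that a single diagonal form makes all four self-adjoint. Both eigenbases are then orthogonal without computation. Self-adjointness also replaces the contiguity relations. Indeed, the set $A_2$ is a hexagon: three of its sides are bounds on degrees, and the three opposite sides follow by taking adjoints.

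We use no result of \cite{CZ}, but we borrow from it the intermediate basis, the reading of the constraints as equalities of coordinates, and the idea of proving irreducibility by moving through that basis. The other tools are classical. Tridiagonal matrices are symmetrized by diagonal ones in the theory of Leonard pairs \cite{Ter04}, and asking for one weight that works in several directions is the reversibility condition for birth and death processes (see for instance \cite{Sas}). Combining a degree bound with self-adjointness is the usual way to prove three-term recurrences \cite{Chi}; related recurrences for bivariate polynomials built from univariate ones are studied in \cite{MPP}.

Section \ref{sec:LP} lists the facts on ordinary Leonard pairs that we use, and Section \ref{sec:def} contains the definitions. The whole proof of the theorem is in Section \ref{sec:proof}. The next two sections are not needed for it: Section \ref{sec:red} reduces the constraints, and Section \ref{sec:ex} recovers the examples. Section \ref{sec:out} comments on classification.

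\section{Leonard pairs}\label{sec:LP}

We work over $\mathbb{C}$. The facts in this section are standard \cite{Ter04,Ter06}. Let
\begin{equation}
\Phi=(\theta_i,\theta^\star_i,\ i=0,\dots,d;\ \varphi_i,\phi_i,\ i=1,\dots,d)
\end{equation}
be the parameter array of a Leonard pair of diameter $d$. The eigenvalues $\theta_i$ are distinct, so are the dual eigenvalues $\theta_i^\star$, and $\varphi_i\phi_i\neq0$. The dual array is $\Phi^\star=(\theta_i^\star,\theta_i;\varphi_i,\phi_{d-i+1})$.

Put $\Theta(\Phi)=\mathrm{diag}(\theta_0,\dots,\theta_d)$. Let $L(\Phi)$ be the irreducible tridiagonal matrix with entries $L_{i,i-1}=c_i$, $L_{ii}=a_i$ and $L_{i,i+1}=b_i$, where $b_d=c_0=0$ and otherwise
\begin{equation}\label{eq:abc}
b_i=\varphi_{i+1}\frac{\prod_{h<i}(\theta^\star_i-\theta^\star_h)}{\prod_{h\leq i}(\theta^\star_{i+1}-\theta^\star_h)}\,,\qquad
c_i=\phi_{i}\frac{\prod_{h>i}(\theta^\star_i-\theta^\star_h)}{\prod_{h\geq i}(\theta^\star_{i-1}-\theta^\star_h)}\,,\qquad
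a_i=\theta_0-b_i-c_i\,.
\end{equation}
These formulas are needed only for the examples. In its two standard bases, the Leonard pair is represented by $(\Theta(\Phi),L(\Phi^\star))$ and by $(L(\Phi),\Theta(\Phi^\star))$. The transition matrix $P(\Phi)=(p_{xi}(\Phi))$ satisfies
\begin{gather}
\Theta(\Phi)P(\Phi)=P(\Phi)L(\Phi)\,,\qquad L(\Phi^\star)P(\Phi)=P(\Phi)\Theta(\Phi^\star)\,,\label{eq:inter}\\
P(\Phi)^{-1}=P(\Phi^\star)/\nu(\Phi)\,,\label{eq:inv}
\end{gather}
where $\nu(\Phi)$ is a non-zero scalar. The entry $p_{xi}(\Phi)$ is the value at $\theta_x$ of a polynomial of degree exactly $i$, and $p_{x0}(\Phi)=1$.

Finally, set $k_i(\Phi)=b_0\cdots b_{i-1}/(c_1\cdots c_i)$, so that $k_0=1$. For a diagonal bilinear form with weights $w_0,\dots,w_d$, one has
\begin{equation}\label{eq:sym}
L(\Phi)\text{ is self-adjoint}\iff w_{i+1}c_{i+1}=w_ib_i\ \ (0\leq i<d)\iff w_i=w_0\,k_i(\Phi)\ \ (0\le i\le d)\,.
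\end{equation}

\section{Definitions}\label{sec:def}

Fix an integer $N\geq1$ and put
\begin{align}
\cD&=\{(x,y)\in\bZ_{\geq0}^2\ |\ x+y\leq N\}\,,\\
A_2&=\{(\epsilon,\epsilon')\in\bZ^2\ |\ |\epsilon|\leq1,\ |\epsilon'|\leq1,\ |\epsilon+\epsilon'|\leq 1\}\,.\label{eq:hex}
\end{align}
The seven elements of $A_2$ are $(0,0)$, $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$.

\subsection{Factorized $A_2$-Leonard pairs}

The axioms are numbered as in \cite[Definitions 3.1 and 3.3]{CZ}.

\begin{defi}\label{def:flp}
Let $X,Y,X^\star,Y^\star\in\mathrm{End}(V)$, $H=\mathrm{span}(X,Y)$ and $H^\star=\mathrm{span}(X^\star,Y^\star)$. One calls $(H,H^\star)$ a factorized $A_2$-Leonard pair with basis $(X,Y;X^\star,Y^\star)$ when:
\begin{itemize}
\item[(i),(ii)] each of $H$ and $H^\star$ has dimension two and consists of commuting diagonalizable maps;
\item[(iii),(iv)] the common eigenspaces $V_\lambda$ of $H$, and those $V^\star_\lambda$ of $H^\star$, are labelled bijectively by $\lambda\in\cD$ in such a way that
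\[
H^\star V_\lambda\subseteq\sum_{\chi-\lambda\in A_2}V_\chi\,,\qquad HV^\star_\lambda\subseteq\sum_{\chi-\lambda\in A_2}V^\star_\chi\,;
\]
\item[(v)] the only subspaces stable under both $H$ and $H^\star$ are $0$ and $V$;
\item[(vi)] all the $V_\lambda$ and $V^\star_\lambda$ are lines;
\item[(vii)] for some non-degenerate symmetric bilinear form $\langle,\rangle$, the $V_\lambda$ are mutually orthogonal and so are the $V^\star_\lambda$;
\item[(viii)] $X$ is a scalar $t_x$ on $V_{(x,y)}$ and $Y^\star$ is a scalar $\theta^\star_j$ on $V^\star_{(i,j)}$, with $t_0,\dots,t_N$ distinct and $\theta^\star_0,\dots,\theta^\star_N$ distinct;
\item[(ix),(x)] $X$ and $Y^\star$ commute, and their common eigenspaces are lines;
\item[(xi)] $\langle V^\star_{(i',j)},XV^\star_{(i,j)}\rangle\neq0$ if $|i-i'|=1$, and $\langle V_{(x,y')},Y^\star V_{(x,y)}\rangle\neq0$ if $|y-y'|=1$.
\end{itemize}
\end{defi}

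\subsection{Compatible parameter arrays}

From now on, $\Phi_j$ and $\Psi_x$ ($0\leq j,x\leq N$) are parameter arrays of diameters $N-j$ and $N-x$. The array $\Phi_j$ has eigenvalues $t_x$, independent of $j$, and dual eigenvalues $t^\star_i(j)$. The array $\Psi_x$ has eigenvalues $\theta_y(x)$, and dual eigenvalues $\theta^\star_j$, independent of $x$. Any term containing a matrix entry or a vector with an index out of range is omitted, together with its coefficient.

\begin{defi}\label{def:comp}\cite{CZ}
The arrays $\Phi_j$ and $\Psi_x$ are compatible if there are scalars $C^{\epsilon,\epsilon'}_{i,j}$, $D^{\epsilon,\epsilon'}_{x,y}$, $F(x,y)\neq0$ and $G(i,j)$ such that, for all $(i,j),(x,y)\in\cD$,
\begin{align}
L_{j+\epsilon',j}(\Psi_x)\,p_{xi}(\Phi_j)&=\sum_{\epsilon:\,(\epsilon,\epsilon')\in A_2}C^{\epsilon,\epsilon'}_{i,j}\,p_{x,i+\epsilon}(\Phi_{j+\epsilon'})\,,\label{eq:C}\\
L_{x+\epsilon,x}(\Phi^\star_j)\,\frac{p_{jy}(\Psi^\star_x)}{\nu(\Psi_x)}&=\sum_{\epsilon':\,(\epsilon,\epsilon')\in A_2}D^{\epsilon,\epsilon'}_{x,y}\,\frac{p_{j,y+\epsilon'}(\Psi^\star_{x+\epsilon})}{\nu(\Psi_{x+\epsilon})}\,,\label{eq:D}\\
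\frac{k_i(\Phi_j)\,k_j(\Psi_x)}{k_x(\Phi_j^\star)\,k_y(\Psi_x^\star)}\,F(x,y)&=\frac{G(i,j)}{\nu(\Psi_x)\,\nu(\Phi_j)}\,.\label{eq:FG}
\end{align}
Here \eqref{eq:C} is required for $\epsilon'=0,\pm1$ and $(x,j+\epsilon')\in\cD$, \eqref{eq:D} for $\epsilon=0,\pm1$ and $(x+\epsilon,j)\in\cD$, and \eqref{eq:FG} for $(x,j)\in\cD$.
\end{defi}

In \cite{CZ}, each of \eqref{eq:C} and \eqref{eq:D} is displayed as three equations, one for each value of the shift.

\section{Construction of factorized Leonard pairs}\label{sec:proof}

In this section we attach four operators to the arrays and check that compatibility implies all the axioms of Definition \ref{def:flp}.

\subsection{Operators and their actions}\label{ssec:op}

Let $V$ have a basis $\tV_{x,j}$ indexed by $(x,j)\in\cD$. The vectors with a given $j$ span \emph{row} $j$, and those with a given $x$ span \emph{column} $x$. For any arrays, compatible or not, define
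\begin{equation}\label{eq:ops}
\begin{aligned}
X&=\Theta(\Phi_j)\,,& X^\star&=L(\Phi_j^\star)&&\text{on row }j\,,\\
Y^\star&=\Theta(\Psi_x^\star)\,,& Y&=L(\Psi_x)&&\text{on column }x\,.
\end{aligned}
\end{equation}
Then $X$ is the scalar $t_x$ on column $x$ and $Y^\star$ is the scalar $\theta_j^\star$ on row $j$, whence $[X,Y]=[X,Y^\star]=[X^\star,Y^\star]=0$. As $X\neq0$ is scalar on column $0$ and $Y$ is not, $\dim H=2$. Likewise $\dim H^\star=2$.

The invertible matrices $P(\Phi_j)$ and $P(\Psi_x^\star)$ provide two more bases:
\begin{equation}\label{eq:bases}
V^\star_{i,j}=\sum_{x=0}^{N-j}p_{xi}(\Phi_j)\,\tV_{x,j}\,,\qquad
V_{x,y}=\sum_{j=0}^{N-x}\frac{p_{jy}(\Psi_x^\star)}{\nu(\Psi_x)}\,\tV_{x,j}\,.
\end{equation}
By \eqref{eq:inv}, they are related by
\begin{equation}\label{eq:change}
V^\star_{i,j}=\sum_{x=0}^{N-j}\sum_{y=0}^{N-x}p_{xi}(\Phi_j)\,p_{yj}(\Psi_x)\,V_{x,y}\,.
\end{equation}
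Relations \eqref{eq:inter}, applied to $\Psi_x^\star$ and to $\Phi_j$, give
\begin{equation}\label{eq:act}
\begin{aligned}
&XV_{x,y}=t_xV_{x,y}\,,\qquad YV_{x,y}=\theta_y(x)V_{x,y}\,,\\
&Y^\star V_{x,y}=b_{y-1}(\Psi_x^\star)V_{x,y-1}+a_y(\Psi_x^\star)V_{x,y}+c_{y+1}(\Psi_x^\star)V_{x,y+1}\,,\\
&X^\star V^\star_{i,j}=t_i^\star(j)V^\star_{i,j}\,,\qquad Y^\star V^\star_{i,j}=\theta^\star_jV^\star_{i,j}\,,\\
&XV^\star_{i,j}=b_{i-1}(\Phi_j)V^\star_{i-1,j}+a_i(\Phi_j)V^\star_{i,j}+c_{i+1}(\Phi_j)V^\star_{i+1,j}\,.
\end{aligned}
\end{equation}
Thus the bases $V_{x,y}$, $\tV_{x,j}$ and $V^\star_{i,j}$ diagonalize $(X,Y)$, $(X,Y^\star)$ and $(X^\star,Y^\star)$ respectively, and in each case the two eigenvalues determine the two indices. This proves (i), (ii), (vi), (viii), (ix) and (x).

The two missing actions should be
\begin{equation}\label{eq:act2}
YV^\star_{i,j}=\sum_{(\epsilon,\epsilon')\in A_2}C^{\epsilon,\epsilon'}_{i,j}V^\star_{i+\epsilon,j+\epsilon'}\,,\qquad
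X^\star V_{x,y}=\sum_{(\epsilon,\epsilon')\in A_2}D^{\epsilon,\epsilon'}_{x,y}V_{x+\epsilon,y+\epsilon'}\,.
\end{equation}
The coordinate of the first equation on $\tV_{x,j+\epsilon'}$ is \eqref{eq:C}, and that of the second on $\tV_{x+\epsilon,j}$ is \eqref{eq:D}. So \eqref{eq:act2} is equivalent to these two constraints, and (iii) and (iv) hold for compatible arrays. The coefficients $C$ and $D$ are unique, being coordinates in a basis.

\subsection{Bilinear form}\label{ssec:form}

For $i=y=0$, constraint \eqref{eq:FG} reads
\begin{equation}
\nu(\Psi_x)F(x,0)\ k_j(\Psi_x)=\frac{G(0,j)}{\nu(\Phi_j)}\ k_x(\Phi_j^\star)\,.
\end{equation}
Call this non-zero number $w(x,j)$ and set
\begin{equation}\label{eq:form}
\langle\tV_{x,j},\tV_{x',j'}\rangle=\delta_{xx'}\delta_{jj'}\,w(x,j)\,.
\end{equation}
The weights are proportional to $k_j(\Psi_x)$ along column $x$ and to $k_x(\Phi_j^\star)$ along row $j$. By \eqref{eq:sym}, $Y$ and $X^\star$ are self-adjoint, and so are the diagonal operators $X$ and $Y^\star$. Eigenvectors of a self-adjoint operator with different eigenvalues are orthogonal, which gives (vii). No vector of an orthogonal basis is isotropic, since the form is non-degenerate. Hence (xi) follows from \eqref{eq:act}, where the tridiagonal actions are irreducible.

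\subsection{Irreducibility}

By (x), a subspace stable under $X$ and $Y^\star$ is spanned by some of the $\tV_{x,j}$. If it is also stable under $X^\star$ and $Y$, then with any $\tV_{x,j}$ it contains row $j$ and column $x$, because the matrices $L$ are irreducible tridiagonal. If it is non-zero, it therefore contains some $\tV_{0,j}$, then column $0$, and then every row. This is (v).

All the axioms have been checked, and we have proved the following theorem.

\begin{theo}\label{thm:main}\cite[Theorem 4.3]{CZ}
Let $\Phi_j$ and $\Psi_x$ be compatible parameter arrays. Then the operators \eqref{eq:ops} form a basis $(X,Y;X^\star,Y^\star)$ of a factorized $A_2$-Leonard pair, and the coefficients $C^{\epsilon,\epsilon'}_{i,j}$ and $D^{\epsilon,\epsilon'}_{x,y}$ are unique. The operators act on the bases $V_{x,y}$ and $V^\star_{i,j}$ by \eqref{eq:act} and \eqref{eq:act2}, and these bases are related by \eqref{eq:change}.
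\end{theo}

\section{Reduction of the constraints}\label{sec:red}

We keep the operators \eqref{eq:ops} and the bases \eqref{eq:bases}, but no longer assume compatibility. Call a nowhere vanishing function $w$ on $\cD$ a \emph{common weight} if $Y$ and $X^\star$ are self-adjoint for the form \eqref{eq:form}. By \eqref{eq:sym}, this means that, for $x+j<N$,
\begin{equation}\label{eq:weight}
\frac{w(x,j+1)}{w(x,j)}=\frac{b_j(\Psi_x)}{c_{j+1}(\Psi_x)}\,,\qquad
\frac{w(x+1,j)}{w(x,j)}=\frac{b_x(\Phi_j^\star)}{c_{x+1}(\Phi^\star_j)}\,,
\end{equation}
or equivalently that $w(x,j)=w(x,0)k_j(\Psi_x)=w(0,j)k_x(\Phi_j^\star)$ on $\cD$. We saw that \eqref{eq:FG} produces a common weight. Conversely, a common weight solves \eqref{eq:FG} with
\begin{equation}\label{eq:FGsol}
F(x,y)=w(x,0)\,k_y(\Psi_x^\star)/\nu(\Psi_x)\,,\qquad G(i,j)=w(0,j)\,k_i(\Phi_j)\,\nu(\Phi_j)\,.
\end{equation}

Say that a vector of row $j$ has \emph{degree at most $n$} if its coordinates are the values at $t_0,\dots,t_{N-j}$ of a polynomial of degree at most $n$. These vectors form the span of the $V^\star_{i,j}$ with $i\leq n$.

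\subsection{A criterion for compatibility}

The following criterion involves only the recurrence coefficients and the eigenvalues.

\begin{prop}\label{prop:crit}
The arrays $\Phi_j$ and $\Psi_x$ are compatible if and only if they have a common weight and, for $(x,j)\in\cD$:
\begin{itemize}
\item[(a)] as functions of $x$, $c_j(\Psi_x)$ is constant, $a_j(\Psi_x)$ is affine in $t_x$, and $b_j(\Psi_x)$ is proportional to $t_x-t_{N-j}$;
\item[(b)] as functions of $j$, $c_x(\Phi_j^\star)$ is constant, $a_x(\Phi_j^\star)$ is affine in $\theta_j^\star$, and $b_x(\Phi_j^\star)$ is proportional to $\theta^\star_j-\theta^\star_{N-x}$.
\end{itemize}
\end{prop}

\begin{proof}
Since $p_{x0}=1$ and $p_{x1}$ has degree one, (a) is the case $i=0$ of \eqref{eq:C} and (b) is the case $y=0$ of \eqref{eq:D}. The conditions are therefore necessary.

Assume now that they hold. The components of $YV^\star_{i,j}$ in rows $j+1$, $j$ and $j-1$ have coordinates
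\[
c_{j+1}(\Psi_x)\,p_{xi}(\Phi_j)\,,\qquad a_j(\Psi_x)\,p_{xi}(\Phi_j)\,,\qquad b_{j-1}(\Psi_x)\,p_{xi}(\Phi_j)\,.
\]
By (a), they have degrees at most $i$, $i+1$ and $i+1$. (At the extra point $x=N-j+1$ of row $j-1$, the coordinate vanishes, and so does the factor $t_x-t_{N-j+1}$.) Hence, if $V^\star_{i+\epsilon,j+\epsilon'}$ occurs in $YV^\star_{i,j}$, then
\begin{equation}\label{eq:half}
\epsilon\leq1\,,\qquad\epsilon'\leq1\,,\qquad\epsilon+\epsilon'\leq1\,.
\end{equation}
As in Subsection \ref{ssec:form}, the basis $V^\star_{i,j}$ is orthogonal for the common weight. Since $Y$ is self-adjoint, $V^\star_{i,j}$ then occurs in $YV^\star_{i+\epsilon,j+\epsilon'}$, so $(-\epsilon,-\epsilon')$ also satisfies \eqref{eq:half}. By \eqref{eq:hex}, $(\epsilon,\epsilon')\in A_2$. This proves the first equation of \eqref{eq:act2}, that is, \eqref{eq:C}. The same argument for $X^\star V_{x,y}$, with columns and degrees in $\theta_j^\star$, derives \eqref{eq:D} from (b). Finally, \eqref{eq:FGsol} solves \eqref{eq:FG}.
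\end{proof}

\subsection{Redundancy of the constraint \eqref{eq:FG}}

\begin{prop}\label{prop:red}
If \eqref{eq:C} has a solution, then so does \eqref{eq:FG}. In particular, Theorem \ref{thm:main} holds under \eqref{eq:C} and \eqref{eq:D} alone.
\end{prop}

\begin{proof}
Take $w(x,j)=k_x(\Phi_0^\star)k_j(\Psi_x)$ in \eqref{eq:form}. By \eqref{eq:sym}, $Y$ is self-adjoint, and so is the restriction of $X^\star$ to row $0$. The $V^\star_{i,0}$ are therefore orthogonal.

Suppose that the $V^\star_{i,j}$ are orthogonal for a given $j$, and let $0\leq h<i\leq N-j-1$. As $(h-i,-1)\notin A_2$, the first equation of \eqref{eq:act2} gives
\[
\langle V^\star_{i,j+1},YV^\star_{h,j}\rangle=\langle YV^\star_{i,j+1},V^\star_{h,j}\rangle=0\,.
\]
The case $i=0$ of \eqref{eq:C} shows that $c_{j+1}(\Psi_x)$ is a non-zero constant. The coordinates of $YV^\star_{h,j}$ in row $j+1$ are thus given by a polynomial of degree exactly $h$. Letting $h$ vary, we see that $V^\star_{i,j+1}$ is orthogonal to all the vectors of its row of degree at most $i-1$, and these include the $V^\star_{h,j+1}$ with $h<i$.

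By induction, $X^\star$ has an orthogonal eigenbasis and is self-adjoint. So $w$ is a common weight, and \eqref{eq:FGsol} applies.
\end{proof}

\section{Factorized $A_2$-Leonard pairs of types I and II}\label{sec:ex}

The two types can be handled together. Put $\tau_m=q^{-m}-1$ for type I, and put $\tau_m=m$ and $q=1$ for type II. In both cases,
\begin{equation}\label{eq:tau}
\tau_0=0\,,\qquad \tau_{m+n}-\tau_{h+n}=q^{-n}(\tau_m-\tau_h)\,.
\end{equation}
For $0\leq n\leq N$ and $d=N-n$, let $\Lambda_n(\mu,u,v)=(\theta_m,\tau_m;\varphi_m,\phi_m)$ be the sequence of diameter $d$ given by
\begin{equation}
\varphi_m=q^d\,\tau_m(\tau_{m-1}-\tau_d)\,\beta_m\,,\qquad \phi_m=q^d\,\tau_m(\tau_{m-1}-\tau_d)\,\gamma_m\,,
\end{equation}
and
\[
\begin{array}{c|ccc}
\text{type}&\theta_m&\beta_m&\gamma_m\\ \hline
\text{I}&q^d\,\tau_m(\mu-vq^{n+m+1})&\mu-uq^m&vq^{N+1}-uq^m\\
\text{II}&m\big(\mu(n+m+1)+v\big)&\mu m+u&\mu(m-N-1)+u-v
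\end{array}
\]
As in \cite{CZ}, the parameters are taken such that these sequences are parameter arrays; the conditions of non-degeneracy can be found in \cite{Ter06}.

\begin{prop}\label{prop:ex}
Any two families $\Psi_x=\Lambda_x(\mu,u,v)$ and $\Phi_j=\Lambda_j(\mu',u',v')^\star$ of the same type, with the same $q$, are compatible. They therefore define a factorized $A_2$-Leonard pair.
\end{prop}

\begin{proof}
By \eqref{eq:tau}, the products in \eqref{eq:abc} cancel and leave $b_m=q^m\varphi_{m+1}/\tau_{m+1}$ and $c_m=q^{m-d}\phi_m/(\tau_{m-1}-\tau_d)$. Thus, for $0\leq m\leq d$,
\begin{equation}\label{eq:bcex}
b_m(\Lambda_n)=-q^{d}\,\tau_{d-m}\,\beta_{m+1}=q^N(\tau_n-\tau_{N-m})\,\beta_{m+1}\,,\qquad c_m(\Lambda_n)=q^m\,\tau_m\,\gamma_m\,,
\end{equation}
and $a_m=-b_m-c_m$. Here $\beta_m$ and $\gamma_m$ do not depend on $n$. Since $t_x=\tau_x$ and $\theta_j^\star=\tau_j$, conditions (a) and (b) of Proposition \ref{prop:crit} hold. With primes referring to $(\mu',u',v')$, put
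\begin{equation}
w(x,j)=\frac{q^{-xj}}{\tau_1\cdots\tau_{N-x-j}}\ \prod_{m=1}^{j}\frac{-q^{N-m}\beta_m}{\tau_m\gamma_m}\ \prod_{m=1}^{x}\frac{-q^{N-m}\beta'_m}{\tau_m\gamma'_m}\,.
\end{equation}
By \eqref{eq:bcex},
\[
\frac{w(x,j+1)}{w(x,j)}=\frac{-q^{N-x}\,\tau_{N-x-j}\,\beta_{j+1}}{q^{j+1}\,\tau_{j+1}\,\gamma_{j+1}}=\frac{b_j(\Psi_x)}{c_{j+1}(\Psi_x)}\,.
\]
The other half of \eqref{eq:weight} follows by symmetry, so $w$ is a common weight.
\end{proof}

Every example of \cite[Sections 6 and 7]{CZ} is a case of Proposition \ref{prop:ex}. One chooses a line of the following table for $\Psi_x$ and, independently, a line of the same type for $\Phi_j$. For $\Phi_j$, the letters $\mu,\rho,\sigma$ are written $m^\star,r,s^\star$ in \cite{CZ}. The cases obtained there as limits are particular values of $(\mu,u,v)$.

\begin{center}
\begin{tabular}{c|c|l|l}
type&$(\mu,u,v)$&kind of $\Psi_x$&kind of $\Phi_j$\\ \hline
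II&$(\mu,\mu\rho,\mu\sigma)$&dual Hahn&Hahn\\
II&$(0,\rho,1)$&Krawtchouk&Krawtchouk\\ \hline
I&$(\mu,\mu\rho,\mu\sigma)$&dual $q$-Hahn&$q$-Hahn\\
I&$(0,1/\rho,q^{-N-1})$&dual quantum $q$-Krawtchouk&quantum $q$-Krawtchouk\\
I&$(1,\rho,0)$&affine $q$-Krawtchouk&affine $q$-Krawtchouk\\
I&$(\mu,0,\mu\sigma)$&dual $q$-Krawtchouk&$q$-Krawtchouk
\end{tabular}
\end{center}

\section{Outlooks}\label{sec:out}

Proposition \ref{prop:crit} turns the search for compatible arrays into a problem about scalar sequences. For instance, computing $w(x+1,j+1)/w(x,j)$ from \eqref{eq:weight} in two ways, and using (a) and (b), gives a necessary condition on the eigenvalues alone:
\begin{equation}
\frac{t_{x+1}-t_{N-j}}{t_x-t_{N-j}}=\frac{\theta^\star_{j+1}-\theta^\star_{N-x}}{\theta^\star_j-\theta^\star_{N-x}}\qquad(x+j\leq N-2)\,.
\end{equation}

We make no claim about \cite[Conjecture 9.1]{CZ}, according to which the examples above exhaust the factorized $A_2$-Leonard pairs. In \eqref{eq:ops}, one normalization of the vectors $\tV_{x,j}$ puts both $X^\star$ and $Y$ in standard form. A general factorized pair might need different normalizations for the rows and for the columns \cite[Remark 4.1]{CZ}, and a classification would have to cover that case as well.

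\begin{thebibliography}{99}

\bibitem{BKZZ} E.~Bannai, H.~Kurihara, D.~Zhao and Y.~Zhu, \textit{Bivariate $Q$-polynomial structures for the nonbinary Johnson scheme and the association scheme obtained from attenuated spaces}, arXiv:2403.05169.

\bibitem{BC} P.~Baseilhac and N.~Cramp\'e, \textit{The quantum loop algebra of $sl_2$ and $q$-Racah type bivariate functions}, arXiv:2607.20043.

\bibitem{Chi} T.~S.~Chihara, \textit{An Introduction to Orthogonal Polynomials}, Gordon and Breach, 1978.

\bibitem{CMVZ} N.~Cramp\'e, L.~Morey, L.~Vinet and M.~Zaimi, \textit{Contiguity relations for finite families of orthogonal polynomials in the Askey scheme}, arXiv:2504.20802.

\bibitem{CVZZ} N.~Cramp\'e, L.~Vinet, M.~Zaimi and X.~Zhang, \textit{A bivariate $Q$-polynomial structure for the non-binary Johnson scheme}, arXiv:2306.01882.

\bibitem{CZ} N.~Cramp\'e and M.~Zaimi, \textit{Factorized $A_2$-Leonard pair}, arXiv:2312.08312.

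\bibitem{IT} P.~Iliev and P.~Terwilliger, \textit{The Rahman polynomials and the Lie algebra $\mathfrak{sl}_3(\mathbb{C})$}, Trans. Amer. Math. Soc. 364 (2012) 4225--4238.

\bibitem{MPP} M.~Marriaga, T.~E.~P\'erez and M.~A.~Pi\~nar, \textit{Three term relations for a class of bivariate orthogonal polynomials}, arXiv:1603.07230.

\bibitem{Sas} R.~Sasaki, \textit{Multivariate Meixner polynomials as Birth and Death polynomials}, arXiv:2310.04968.

\bibitem{Ter01} P.~Terwilliger, \textit{Two linear transformations each tridiagonal with respect to an eigenbasis of the other}, Linear Algebra Appl. 330 (2001) 149--203.

\bibitem{Ter04} P.~Terwilliger, \textit{Leonard pairs and the $q$-Racah polynomials}, Linear Algebra Appl. 387 (2004) 235--276, arXiv:math/0306301.

\bibitem{Ter06} P.~Terwilliger, \textit{An algebraic approach to the Askey scheme of orthogonal polynomials}, in Orthogonal Polynomials and Special Functions, Lecture Notes in Math. 1883, Springer, 2006, 255--330, arXiv:math/0408390.

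\end{thebibliography}

\end{document}
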